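\documentclass[10pt,twocolumn,prl,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}
\title{Redundancy without Thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum system looks classical when many small fractions of its environment hold the same record of it. Cao and Nussinov showed that this redundancy survives interactions in the environment if subsystems thermalize in a large deviation sense, the coupling to the system is switched off, and the branches are left with distinct energy densities. For randomly placed fractions, we remove all three requirements. With the coupling switched off, a conservation law alone gives an exponential approach to the redundancy plateau at every time, and we find the best exponent it can guarantee. With the coupling left on, an algebraic condition on the Hamiltonian and the initial energies gives a plateau at almost every time, even for branches of equal energy. The condition is stable under local perturbations, and holds for almost every uniform nearest-neighbor qubit chain at any nonzero coupling.
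\end{abstract}
\maketitle

Observers who inspect different parts of an environment usually agree about the object that it surrounds. Quantum Darwinism~\cite{ollivier,zurek} attributes this agreement to \textit{redundancy}: the same information about a system $\cS$ is stored in many fractions $\cF$ of its environment $\cE$. The standard diagnostic is the mutual information $I(\cF,\cS)=H(\cF)+H(\cS)-H(\cF\cS)$, where $H(\cdot)$ is the von Neumann entropy, averaged over fractions of a given size~\cite{blume}. Redundancy appears as a plateau at the height $H(\cS)$.

Can the plateau last when the parts of the environment interact? General theorems limit what small fractions can learn~\cite{brandao}, but do not ensure that they learn anything. Interactions can erase a plateau~\cite{riedel}, and must be absent if the branches are to remain exact product states~\cite{duruisseau,doucet}. Cao and Nussinov~\cite{cao} found a way around this. In their protocol a brief coupling gives the branches different energy densities, and the environment then evolves alone. They derive an exponential approach to the plateau, \emph{assuming} that the energy of a fraction obeys a large deviation principle in each evolved branch. Related numerics and a Gaussian model appear in Ref.~\cite{venkatesh}. The assumption is a strong form of thermalization, and proofs of thermalization are available only for special ensembles or models~\cite{pilatowsky,nonuniform}. Strasberg~\cite{strasberg} has also pointed out that the mechanism depends on switching the Hamiltonian and on a macroscopic change of energy.

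In this Letter, we prove that redundancy persists without any hypothesis on the evolved state. Proposition~\ref{prop:cons} treats the protocol of Ref.~\cite{cao}, for every local Hamiltonian and every time. Proposition~\ref{prop:perm} treats a time-independent total Hamiltonian, where the branches may start from the same state with the same energy. Proposition~\ref{prop:generic} shows that its condition is generic. Our fractions are placed at random, as in the standard diagnostic. We also show that conservation alone cannot give a plateau for contiguous fractions.

\textit{Basic example.}-- We use the model of Ref.~\cite{cao}. The system is a qubit, the environment is a ring of $N$ qubits, and all of them start in $|+\rangle$. The Hamiltonians are
\begin{align}
H_{\rm int}&=-\lambda Z_{\cS}V,\qquad V=\sum_j\hat n\cdot\vec\sigma_j, \label{eq:int}\\
H_{\cE}&=-\sum_j\left(JZ_jZ_{j+1}+h_XX_j+h_ZZ_j\right), \label{eq:ising}
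\end{align}
with $J=1$, $h_X=0.945$, $h_Z=1.205$, and $\hat n$ a unit vector.

Suppose first that $H_{\rm int}$ acts alone for a time $3\pi/(16\lambda)$, and $H_\cE$ acts alone afterwards. For $\hat n=\hat y$, the two branches have energies per site close to $-2.33$ and $-0.10$, and the numerics of Ref.~\cite{cao} show a lasting plateau. We will prove that a fraction made of $m\ll N$ random bonds misses the plateau by at most $Ce^{-0.16m}$ on average, with $C$ independent of time and of $N$. For $\hat n=\hat z$, the energies coincide, and the plateau is seen to decay~\cite{cao}.

Now let $H_{\rm int}+H_\cE$ act from the start and forever. The branches have the same total energy for both axes. Nevertheless, we will prove that for both axes and every $\lambda\neq0$, the plateau is present at all but a vanishing share of times as $N\to\infty$. This holds however late one looks, and even if a transverse field acts on $\cS$.

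\textit{Redundancy and conservation.}-- In general, $\cS$ has a basis $|a\rangle$, $a=0,\dots,d-1$, and $\cE$ has $N$ sites of fixed finite dimension. The initial state is
\begin{equation}
|\Psi\rangle=\sum_a\sqrt{p_a}\,|a\rangle_\cS|\Phi_a\rangle_\cE,\qquad p_a>0 .
\end{equation}
We call an operator \textit{local} if it is a sum of $N$ Hermitian terms of bounded norm, the $x$th of which acts on a \textit{patch} $P_x$. Each patch has at most $k$ sites, and each site lies in at most $g$ patches. These bounds do not depend on $N$, and no lattice or symmetry is assumed. We write $\cF_m$ for the union of $m$ patches drawn independently and uniformly, and $\E$ for the average over fractions. The positive constants $C,c$ may change from line to line, but never depend on $N$, on time or on the fraction.

We will bound the missing information
\begin{equation}
\Delta(\cF):=\inf H(a|y),
\end{equation}
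where $a$ is the outcome of measuring $\cS$ in its basis, and the infimum is over measurements on $\cF$ with outcome $y$. Enlarging $\cF$ cannot increase $\Delta$. As in Ref.~\cite{cao}, data processing gives $I(\cF,\cS)\ge H(a)-\Delta(\cF)$, dephasing gives $H(a)\geq H(\cS)$, and purity gives $I(\cF,\cS)+I(\cE\setminus\cF,\cS)=2H(\cS)$. Hence
\begin{equation}\label{eq:sandwich}
-\Delta(\cF)\le I(\cF,\cS)-H(\cS)\le\Delta(\cE\setminus\cF).
\end{equation}
By Holevo's bound, the height $H(\cS)$ is within $\Delta(\cE)$ of the Shannon entropy $H(a)$.

Let the environment evolve alone under a local $H_\cE=\sum_xh_x$, shifted and rescaled so that $0\le h_x\le1$. Let the energy densities $\epsilon_a=\langle\Phi_a|H_\cE|\Phi_a\rangle/N$ be fixed, distinct numbers in $(0,1)$. The only other property we use concerns the total energy of the \emph{initial} branches:
\begin{equation}\label{eq:conc}
\langle\Phi_a|e^{\theta(H_\cE-N\epsilon_a)}|\Phi_a\rangle\le e^{CN\theta^2}\quad\text{for }|\theta|\le c .
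\end{equation}
It holds for all product states and all states prepared from them by circuits of bounded depth. Such bounds are known~\cite{kuwahara,anshu}, and the End Matter includes a short proof.

\begin{proposition}\label{prop:cons}
Let $\xi=\min_{a\ne b}\xi_{ab}$, where
\begin{equation}\label{eq:xi}
e^{-\xi_{ab}}=\min_{0\le s\le1}\left[\epsilon_a^{1-s}\epsilon_b^s+(1-\epsilon_a)^{1-s}(1-\epsilon_b)^s\right].
\end{equation}
At every time, and for all $m$ and $N$,
\begin{equation}\label{eq:main}
\E\,|I(\cF_m,\cS)-H(\cS)|\le Ce^{-\xi m+Cm^2/N}.
\end{equation}
If $\cF$ is instead a uniformly random set of $fN$ sites, then
\begin{equation}\label{eq:uniform}
\E\,|I(\cF,\cS)-H(\cS)|\le Ce^{-cNf^k}+Ce^{-cN(1-f)^k}.
\end{equation}
The exponent $\xi$ is optimal: for any given $\{\epsilon_a\}$, there is a model in which \eqref{eq:main} fails for every larger exponent.
\end{proposition}

The proof (see End Matter) follows an observer who measures the $m$ sampled terms one after another, each with a binary outcome. These terms need not commute, and the state may be arbitrarily entangled. However, a randomly chosen term equals $H_\cE/N$ on average, and measuring it disturbs the total energy very little. We turn these two facts into an operator inequality. It shows that the outcomes in branch $a$ obey the Chernoff bound of independent coins of bias $\epsilon_a$, up to a factor $e^{Cm^2/N}$. Thus the sampling supplies the large deviation estimate that Ref.~\cite{cao} asks of the dynamics.

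The argument is a noncommutative version of Hoeffding's sampling bound~\cite{hoeffding}. That a single random term leaks some information about a charge is familiar from covariant codes~\cite{faist}. Chernoff exponents were introduced to quantum Darwinism in Ref.~\cite{zwolak}, for independent parts.

By Markov's inequality, the fractions that miss the plateau are exponentially rare. The proof uses nothing about the dynamics except that it conserves the distribution of $H_\cE$. It therefore covers chaotic, integrable and localized environments, and also driven ones with any conserved local charge in place of $H_\cE$. If some $\epsilon_a$ coincide, the bound on $\Delta$ applies to the label obtained by merging them. For random fractions, this proves that $I$ reaches at least the partial plateau predicted in Ref.~\cite{cao}.

In the basic example, share each field term equally between its two bonds. The bond terms then have norm below $2.54$, and rescaling gives $\epsilon_a\approx0.042$ and $0.480$. Taking $s=1/2$ in \eqref{eq:xi} gives $\xi>0.16$.

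\textit{Redundancy number.}-- Let $R_\delta$ be the largest number of \emph{disjoint} fractions with $\Delta(\cF)\le\delta$. This is more demanding than the definition in Ref.~\cite{cao}, which uses the size of one good fraction. Our proof shows that for any excluded set of sites $\cG$,
\begin{equation}\label{eq:avoid}
\E\,\Delta(\cF_m\setminus\cG)\le Ce^{-\xi m+Cm(m+|\cG|)/N}.
\end{equation}
Take $m=\lceil(2/\xi)\ln(C/\delta)\rceil$, and let $\cG$ be the union of the fractions found so far. As long as $m+|\cG|\le cN$, Eq.~\eqref{eq:avoid} provides one more, with at most $km$ sites. So, at every time,
\begin{equation}
R_\delta\ge\frac{cN}{\ln(1/\delta)}\qquad\text{for }e^{-cN}\le\delta\le\tfrac12 .
\end{equation}

\textit{Shape of the fractions.}-- The power $k$ in \eqref{eq:uniform} reflects the chance that a set of unrelated sites contains a whole patch. The resulting threshold, $|\cF|\sim N^{1-1/k}$, cannot be lowered in general. Sampling whole patches removes it.

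Contiguous fractions can fail for another reason, which is phase separation. The End Matter gives stationary, translation-invariant branches that satisfy \eqref{eq:conc} and have distinct densities, yet $I(\cF,\cS)\le\frac34H(\cS)$ for \emph{every} interval shorter than $N/4$. Some additional input, such as the assumption of Ref.~\cite{cao}, is therefore needed for intervals. Proposition~\ref{prop:cons} still applies to this example.

The rare bad fractions in Proposition~\ref{prop:cons} may change with time. If the Hamiltonian and the branches are translation invariant on a ring, one fraction serves forever: for $m\le N$, with probability at least $1-4/N$,
\begin{equation}\label{eq:forever}
\sup_{t}\Delta(\cF_m)\le C\sqrt{(\ln N)/m}.
\end{equation}

\textit{Permanent coupling.}-- We now let $|\Psi\rangle$ evolve under the time-independent Hamiltonian
\begin{equation}\label{eq:total}
H_{\rm tot}=\sum_a|a\rangle\langle a|\otimes H_a+H_\cS ,
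\end{equation}
where each $H_a$ is local. In the basic example, $H_{0,1}=H_\cE\mp\lambda V$. Let $E_a=\langle\Phi_a|H_a|\Phi_a\rangle$. We require the variance of $H_a$ in $|\Phi_a\rangle$ to be $\bigO(N)$, as it is for any product state. If all the $E_a$ are equal, $H_\cS$ may be any fixed Hamiltonian of the system. Otherwise we set $H_\cS=0$.

Each branch now has its own energy operator. The values $E_a$ alone need not tell the branches apart, since the $|\Phi_a\rangle$ may all be the same state. We use commutators instead. For a pair $a\ne b$, the \textit{words} of order zero are $H_a-E_a$ and $H_b-E_b$. If $w$ is a word of order $j$, then $i[H_a,w]$ and $i[H_b,w]$ are words of order $j+1$.

\noindent\textbf{Separation condition}. For each pair $a\neq b$ and all large $N$, some real linear combination $Q$ of words of order at most $r$ satisfies the operator inequality
\begin{equation}\label{eq:sep}
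Q\ge N .
\end{equation}
The order $r$ and the coefficients are bounded independently of $N$.

Checking this condition involves no time evolution. The setting of Ref.~\cite{cao} is a case with $r=0$: there $H_a=H_b$, and the two words differ by the number $N(\epsilon_b-\epsilon_a)$. Words of bounded order are local, and we enlarge the patches so that they support the terms of all words of order at most $r$.

\begin{proposition}\label{prop:perm}
Under the separation condition, let $\gamma=3^{-r}/2$. For every $T$ and every $m\le N$,
\begin{equation}\label{eq:perm}
\int_T^{T+1}\!dt\;\E\,\Delta(\cF_m)\le Cm^{-\gamma}.
\end{equation}
If $\cF$ is a uniformly random set of $fN$ sites, $0<f<1$, then
\begin{equation}\label{eq:permplateau}
\int_T^{T+1}\!dt\;\E\,|I(\cF,\cS)-H(\cS)|\le C_fN^{-\gamma},
\end{equation}
with $C_f$ independent of $T$ and $N$.
\end{proposition}

The idea of the proof (see End Matter) is as follows. The observer estimates the density of every word. A reading is ambiguous if both branches are likely to produce it. On ambiguous readings both words of order zero nearly vanish, because each vanishes in its own branch. Next, $i[H_a,w]$ is the rate of change of $w$ in branch $a$, and a quantity that is changing cannot stay near zero for long. So, at most times, the words of order one also nearly vanish on ambiguous readings, and so on for higher orders. By \eqref{eq:sep}, the words cannot all vanish together. Ambiguous readings are therefore rare.

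The observer only needs single-site measurements. When $H_\cS\ne0$, the record refers to the current value of $a$. The redundancy number is again extensive:
\begin{equation}\label{eq:Rperm}
R_\delta\ge N/(2gkm^2),
\end{equation}
except on a set of measure $Cm^{-\gamma}/\delta$ in each unit time window.

We have not optimized $\gamma$, but both the time average and a power law are unavoidable. Set $J=h_Z=0$ and $\hat n=\hat z$ in the basic example. The branches are then product states that coincide periodically. Within a time $cm^{-1/2}$ of each revival, their overlap on $\cF_m$ is close to one, so the integral in \eqref{eq:perm} is at least $cm^{-1/2}$ for arbitrarily late windows.

\textit{Generic environments.}-- Consider a qubit coupled by \eqref{eq:int}, with any $\lambda\neq0$, to $N$ qubits in a product state $|\Phi_0\rangle=|\Phi_1\rangle$. Let $\langle V\rangle$ be the initial mean of $V$, let $\uparrow,\downarrow$ label the eigenstates of $\hat n\cdot\vec\sigma$, and let $\vec M=\sum_j\vec\sigma_j$.

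\begin{proposition}\label{prop:generic}
The separation condition holds in each of the following cases.

(a) $H_\cE=\sum_jh_{j,j+1}$ is translation invariant on a ring, $\langle\uparrow\uparrow|h_{1,2}|\downarrow\downarrow\rangle\ne0$, and $|\langle V\rangle|\ge cN$.

(b) $H_\cE=H'-\vec h\cdot\vec M$, where $H'$ is any local operator commuting with $\prod_j\hat n\cdot\vec\sigma_j$, $\vec h\times\hat n\ne0$, and $|\langle V\rangle|\ge cN$.

(c) $H_\cE$ is the chain \eqref{eq:ising} with $h_X>J/3\ge0$, the initial state is $|+\rangle^{\otimes N}$, and $\hat n=\hat y$ or $\hat z$.

Whenever the condition holds, it survives sufficiently small local perturbations of the $H_a$ and changes of the $E_a/N$, with a tolerance independent of $N$.
\end{proposition}

Among uniform nearest-neighbor chains and uniform product states, case (a) excludes only a set of measure zero. Case (b) allows any dimension and interactions of any strength, including disordered ones. Case (c) is the basic example. There $E_0=E_1$, so any $H_\cS$ may be added.

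\textit{Discussion.}-- Lasting redundancy in an interacting environment requires neither thermalization nor switching. For random fractions it follows from a difference in a conserved density, or from the algebra generated by the branch Hamiltonians. This is consistent with Refs.~\cite{duruisseau,doucet}, whose restrictions come from demanding exact product branches. It is also consistent with Ref.~\cite{riedel}: if the branch Hamiltonians commute and act on the same initial state, every word has mean zero in that state, and \eqref{eq:sep} fails.

We have not proved the assumption of Ref.~\cite{cao} for intervals, which would require control of spatial energy fluctuations at late times. We also leave open whether the separation condition is generic in higher dimensions without the symmetry in (b), and what the best value of $\gamma$ is.

\section{End matter}

\noindent\textit{Proof of Proposition \ref{prop:cons}.}
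We begin with two classical bounds. Let $q_a(y)$ be the joint law of $a$ and $y$, so that $H(a|y)=\sum_{a,y}q_a\ln(1+\sum_{b\ne a}q_b/q_a)$. The function $\ln(1+u)$ is subadditive, and is at most $u^s/s$ for $0<s\le1$. Hence
\begin{equation}\label{eq:ent1}
H(a|y)\le\sum_{a\ne b}\frac1{s}\sum_yq_a^{1-s}q_b^{s},
\end{equation}
where $s$ may depend on the ordered pair $(a,b)$. With $s=1/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ent2}
H(a|y)\le2\sum_{a\ne b}\Big[\sum_y\min(q_a,q_b)\Big]^{1/2}.
\end{equation}

We also need a standard locality estimate~\cite{arad}. Let $O$ act on one patch, and put $O(z)=e^{zH_\cE}Oe^{-zH_\cE}$. After $j-1$ commutators with terms of $H_\cE$, the support has at most $jk$ sites and meets at most $gjk$ patches. The $j$-fold commutator of $O$ with $H_\cE$ thus has norm at most $j!(2gk)^j\|O\|$. Summing the Taylor series,
\begin{equation}\label{eq:loc}
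\|O(z)-O\|\le4gk|z|\,\|O\|\quad\text{for }|z|\le\frac1{4gk}.
\end{equation}

Fix a branch $a$, and write $\tilde H=H_\cE-N\epsilon_a$. We first check \eqref{eq:conc} for a product state $|\Phi_a\rangle$. Let $\Pi_x$ project on its factor on $P_x$, and let $b_x=(h_x-\langle h_x\rangle)\Pi_x$. Then $\sum_xb_x|\Phi_a\rangle=\tilde H|\Phi_a\rangle$ and $\langle\Phi_a|b_x=0$. With $|\psi\rangle=e^{\theta\tilde H/2}|\Phi_a\rangle$, it follows that
\begin{equation}
\partial_\theta\langle\psi|\psi\rangle=\sum_x\langle\psi|\,b_x(\theta/2)-b_x(-\theta/2)\,|\psi\rangle .
\end{equation}
By \eqref{eq:loc}, $|\partial_\theta\ln\langle\psi|\psi\rangle|\le CN|\theta|$, which integrates to \eqref{eq:conc}. A circuit of bounded depth can be absorbed into $H_\cE$, which stays local.

We now prove \eqref{eq:avoid}. On the sampled patches $x_1,\dots,x_m$, the observer performs in turn the measurements with Kraus operators
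\begin{equation}
K_{x,1}=\sqrt{h_x},\qquad K_{x,0}=\sqrt{1-h_x}.
\end{equation}
If $P_x$ meets $\cG$, we use $K_{x,1}=0$ and $K_{x,0}=1$ instead. This is a measurement on $\cF_m\setminus\cG$, with outcome $y=(y_1,\dots,y_m)$. Let $q_a(y)$ be the joint law averaged over the sample. Forgetting the sample can only increase the conditional entropy, so $\E\Delta(\cF_m\setminus\cG)\le H(a|y)$.

Put $\pi_a(1)=\epsilon_a$ and $\pi_a(0)=1-\epsilon_a$. We claim that for fixed weights $v_0,v_1>0$ and $m\le cN$,
\begin{equation}\label{eq:mgf}
\sum_yq_a(y)\prod_{i}v_{y_i}\le\Big[\sum_{j=0,1}\pi_a(j)v_j\Big]^m e^{Cm(m+|\cG|)/N}.
\end{equation}
By homogeneity we may take the bracket equal to one. The left side is $p_a\langle\Phi_a(t)|\cT^m(1)|\Phi_a(t)\rangle$, where
\begin{equation}
\cT(O)=\frac1N\sum_x\sum_{j=0,1}v_jK_{x,j}OK_{x,j}
\end{equation}
preserves operator inequalities. With $\kappa=v_1-v_0$, we have $\cT(1)=1+\kappa\tilde H/N$ up to an error of norm $C|\cG|/N$. For $|\theta|\le c$, Eq.~\eqref{eq:loc} gives
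\begin{align}
&e^{-\theta\tilde H/2}\,\cT(e^{\theta\tilde H})\,e^{-\theta\tilde H/2}\nonumber\\
&\quad=\frac1N\sum_{x,j}v_jK_{x,j}(-\theta/2)K_{x,j}(\theta/2)\nonumber\\
&\quad\le1+\kappa\tilde H/N+C(|\theta|+|\cG|/N).
\end{align}
The last line is a function of $\tilde H$ alone. Using $1+u\le e^u$, we obtain
\begin{equation}
\cT(e^{\theta\tilde H})\le e^{C(|\theta|+|\cG|/N)}\,e^{(\theta+\kappa/N)\tilde H}.
\end{equation}
Iterating from $\theta=0$ gives
\begin{equation}
\cT^m(1)\le e^{Cm(m+|\cG|)/N}e^{\kappa m\tilde H/N}.
\end{equation}
The expectation of the last factor does not depend on time, and is at most $e^{Cm^2/N}$ by \eqref{eq:conc}. This proves \eqref{eq:mgf}.

For a pair $(a,b)$, let $s$ be the minimizer in \eqref{eq:xi}. It lies in $(0,1)$, because the minimized function is strictly convex and equals one at both ends. Let $L(y)=\prod_i\pi_b(y_i)/\pi_a(y_i)$. H\"older's inequality and two uses of \eqref{eq:mgf} give
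\begin{align}
\sum_yq_a^{1-s}q_b^s&\le\Big[\sum_yq_aL^s\Big]^{1-s}\Big[\sum_yq_bL^{s-1}\Big]^s\nonumber\\
&\le e^{-\xi_{ab}m+Cm(m+|\cG|)/N}.
\end{align}
With \eqref{eq:ent1}, this is \eqref{eq:avoid} for $m\le cN$. For larger $m$ it holds after enlarging $C$, since $\Delta\le\ln d$.

Taking $\cG=\emptyset$ bounds $\E\Delta(\cF_m)$. Taking $\cG=\cF_m$, which has at most $km$ sites, and drawing a fresh sample bounds $\Delta(\cE\setminus\cF_m)$. Then \eqref{eq:sandwich} gives \eqref{eq:main}.

To pass to a uniformly random set $\cF$ of $fN$ sites, put $u=(f/2g)^k$. We show that in any state, and for any integer $m\le Nu/2$,
\begin{equation}\label{eq:couple}
\E\Delta(\cF)\le2\,\E\Delta(\cF_m)+2e^{-Nu/8}\ln d .
\end{equation}
For each site and each patch containing it, toss an independent coin with success probability $f/2g$. Select a site if any of its coins succeeds. Sites are selected independently with probability at most $f/2$. Add further sites at random to obtain a set $U$ in which they appear independently with probability exactly $f/2$.

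A patch whose coins all succeed lies in $U$. These events are independent, with probability at least $u\ge1-e^{-u}$. On the other hand, if $m'$ is Poisson with mean $Nu$, then $m'$ uniform draws pick each patch independently with probability $1-e^{-u}$. Therefore $\E\Delta(U)\le\E\Delta(\cF_{m'})$, and $m'<Nu/2$ has probability at most $e^{-Nu/8}$. Finally, $U$ is uniform given its size, and $|U|\le fN$ with probability at least $1/2$. So $\E\Delta(\cF)\le2\E\Delta(U)$, and \eqref{eq:couple} follows.

Choose $m=\lfloor cNf^k\rfloor$, with $c$ so small that $m\le Nu/2$ and the exponent in \eqref{eq:avoid}, for $\cG=\emptyset$, is at most $-\xi m/2$. Then $\E\Delta(\cF)\le Ce^{-cNf^k}$. The complement of $\cF$ is also uniformly random, so \eqref{eq:sandwich} gives \eqref{eq:uniform}.

For optimality, take qubits with $h_x=|1\rangle\langle1|_x$. Let $|\Phi_a\rangle$ be a product of $N/2$ pairs in the state $\sqrt{1-\epsilon_a}\,|00\rangle+\sqrt{\epsilon_a}\,|11\rangle$. The evolution acts on single sites and does not change $I$. Fix $m$ and let $N\to\infty$. With probability tending to one, the draws fall in distinct pairs. The untouched pairs suppress the off-diagonal blocks of $\rho_{\cS\cF}$, which tends to $\sum_ap_a|a\rangle\langle a|\otimes\pi_a^{\otimes m}$. So $H(\cS)-I$ tends to $H(a|y)$ for $m$ independent coins. This is at least the minimal probability of guessing $a$ wrongly, and hence at least $\sum_y\min(q_a,q_b)$ for each pair. By Chernoff's theorem~\cite{chernoff}, that sum is $e^{-\xi_{ab}m+o(m)}$. \hfill$\square$

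\medskip
\noindent\textit{Shape of the fractions.}
For the threshold $N^{1-1/k}$, take $d=2$ and split $N$ qubits into groups of $k$. Put every group in the state $(|0\cdots0\rangle+(-1)^a|1\cdots1\rangle)/\sqrt2$, and let $h_x=(2+X^{\otimes k})/4$ act on the group containing site $x$. The branches are eigenstates with densities $3/4$ and $1/4$. A fraction with $f<1/k$ misses some group entirely, so $\rho_{\cS\cF}$ has no off-diagonal blocks. Its two conditional states agree unless $\cF$ contains a whole group. Thus $I=0$ with probability at least $1-Nf^k/k$.

For intervals, take $d=2$ and $h_x=|1\rangle\langle1|_x$ on a ring, with $\epsilon_0=1/4$ and $\epsilon_1=1/2$. Let $|\Phi_a\rangle$ be the uniform superposition of the translates of one block of $\epsilon_aN$ ones, with zeros elsewhere. These are eigenstates, so \eqref{eq:conc} holds. Their charges differ by $N/4$, so $\rho_{\cS\cF}$ has no off-diagonal blocks if $|\cF|<N/4$. Each conditional state commutes with the charge in $\cF$. If $\cF$ is an interval, each gives weight at least $1/4$ to $|0\cdots0\rangle$. Hence
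\begin{equation}
\rho_{\cS\cF}=\tfrac14\rho_\cS\otimes|0\cdots0\rangle\langle0\cdots0|+\tfrac34\rho',
\end{equation}
where $\rho'$ is classical on $\cS$ and has the same marginal $\rho_\cS$. Mutual information is convex at fixed $\rho_\cS$, so $I\le\frac34H(\cS)$.

To prove \eqref{eq:forever}, write $h_x=\sum_\omega e^{i\omega x}\hat h_\omega$, where $\omega$ runs over the $N$ momenta and $\hat h_0=H_\cE/N$. The vectors $\hat h_\omega|\Phi_a(t)\rangle$ have distinct momenta. They are therefore orthogonal, and their squared norms sum to at most one. Let $O=m^{-1}\sum_jh_{x_j}$ and $\beta=\max_{\omega\ne0}|m^{-1}\sum_je^{i\omega x_j}|$. Then, for all $t$,
\begin{equation}
\|(O-\epsilon_a)\Phi_a(t)\|^2\le\beta^2+C/N .
\end{equation}
If the observer measures $O$, Chebyshev's inequality and \eqref{eq:ent2} give $\Delta(\cF_m)\le C(\beta+N^{-1/2})$. By Hoeffding's inequality for the real and imaginary parts, $\beta>u$ has probability at most $4Ne^{-mu^2/4}$. Taking $u^2=8(\ln N)/m$ gives \eqref{eq:forever}.

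\medskip
\noindent\textit{Proof of Proposition \ref{prop:perm}.}
We may assume that $N$ is large. Let $|\psi_a\rangle=\langle a|\Psi(t)\rangle$ be the unnormalized branches, and let $\langle O\rangle_a=\langle\psi_a|O|\psi_a\rangle$. For any operator $O$ on $\cE$,
\begin{equation}\label{eq:eom}
\big|\partial_t\langle O\rangle_a-\langle i[H_a,O]\rangle_a\big|\le2\|H_\cS\|\,\|O\| .
\end{equation}
Moreover, at all times,
\begin{equation}\label{eq:var}
\|(H_a-E_a)\psi_a\|\le C\sqrt N .
\end{equation}
If $H_\cS=0$, the left side is conserved. If all the $E_a$ equal $E$, it is at most $\|(H_{\rm tot}-E)\Psi\|+\|H_\cS\|$, which is conserved and is $\bigO(\sqrt N)$ initially.

Below, $A$ and $B$ denote words of order at most $r$, divided by $N$. There are boundedly many of them. By locality, $\|A\|\le C$, $\|[H_a,A]\|\le C$ and $\|[A,B]\|\le C/N$.

\emph{Step 1: the measurement.} We use unbiased estimators of the classical shadow type~\cite{shadows}. Fix a single-site POVM with finitely many elements that span the Hermitian matrices. Measuring every site gives a string $\mu$, with product POVM element $\Lambda_\mu$. If $A=N^{-1}\sum_xo_x$, then $o_x=\sum_\mu\hat o_x(\mu)\Lambda_\mu$, for a bounded real function $\hat o_x$ that depends only on the outcomes in $P_x$. Given the sample $\bm x=(x_1,\dots,x_m)$, the observer reports
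\begin{equation}
y_A=\frac1m\sum_{i=1}^m\hat o_{x_i}(\mu)
\end{equation}
for all words of all pairs. The list $y$ only uses outcomes in $\cF_m$, so again $\E\Delta(\cF_m)\le H(a|y)$.

Define the isometry $W=N^{-m/2}\sum_{\bm x,\mu}|\bm x,\mu\rangle\otimes\sqrt{\Lambda_\mu}$, and let $Y_A$ multiply $|\bm x,\mu\rangle$ by $y_A$. The $Y_A$ commute, and their joint spectral measure in $W|\psi_a\rangle$ is $q_a(y)$. By construction, $W^\dagger Y_AW=A$.

In $W^\dagger Y_A^2W$, the terms with equal sample index contribute $\bigO(1/m)$. Two independent patches intersect with probability $\bigO(1/N)$, and disjoint ones give $\sum_\mu\hat o_x\hat o_{x'}\Lambda_\mu=o_xo_{x'}$. So $W^\dagger Y_A^2W=A^2+\bigO(1/m)$. The operator $R_A:=Y_AW-WA$ obeys $R_A^\dagger R_A=W^\dagger Y_A^2W-A^2$, and thus
\begin{equation}\label{eq:noise}
W^\dagger R_A=0,\qquad\|R_A\|^2\le C/m .
\end{equation}

For $0<\eta\le1$, introduce the window function
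\begin{equation}
\phi(u)=\frac{\eta^2}{\eta^2+u^2}=\int dz\,\varrho(z)e^{izu},\quad\varrho(z)=\frac\eta2e^{-\eta|z|}.
\end{equation}
Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
e^{izY_A}W-We^{izA}=i\int_0^zds\,e^{isY_A}R_Ae^{i(z-s)A},
\end{equation}
so the left side has norm at most $|z|\|R_A\|$. By \eqref{eq:noise}, $W^\dagger e^{isY_A}R_A=(e^{-isY_A}W-We^{-isA})^\dagger R_A$, which then has norm at most $|s|\|R_A\|^2$. Multiply \eqref{eq:duhamel} by $W^\dagger$ and integrate against $\varrho$. Since $\int z^2\varrho\,dz=2/\eta^2$, we get
\begin{equation}\label{eq:transfer}
\|W^\dagger\phi(Y_A)W-\phi(A)\|\le\frac{C}{m\eta^2}.
\end{equation}

\emph{Step 2: a changing density is rarely near zero.} Let $B=i[H_a,A]$. We use a positive commutator argument in the spirit of Kato~\cite{kato}. The function $\Theta(u)=\eta\arctan(u/\eta)$ satisfies $\Theta'=\phi$ and $|\Theta|\le\pi\eta/2$. Writing $\Theta(u)=\int dz\,\varrho(z)(e^{izu}-1)/(iz)$, we find
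\begin{align}
i[H_a,\Theta(A)]&=\int dz\,\varrho(z)\int_0^1ds\,e^{iszA}Be^{i(1-s)zA}\nonumber\\
&=B\phi(A)+\bigO\big(1/(N\eta)\big).
\end{align}
Here we used $\|[e^{iszA},B]\|\le C|z|/N$ and $\int|z|\varrho\,dz=1/\eta$. By \eqref{eq:eom} and the product rule,
\begin{equation}
\partial_t\langle\Theta(A)B\rangle_a=\langle B\phi(A)B\rangle_a+\bigO\big(\eta+1/(N\eta)\big).
\end{equation}
The quantity differentiated on the left is $\bigO(\eta)$ at all times. Integrate over $[T,T+1]$, and pass to the measured values with \eqref{eq:noise} and \eqref{eq:transfer}. This gives
\begin{multline}\label{eq:virial}
\int_T^{T+1}dt\sum_yq_a(y)\,y_B^2\,\phi(y_A)\\
\le C\Big(\eta+\frac1{\sqrt m}+\frac1{m\eta^2}\Big).
\end{multline}

\emph{Step 3: induction on the order.} Fix a pair $a\neq b$, and define
\begin{equation}
\nu(y)=\int_T^{T+1}\!dt\,\min(q_a,q_b),\quad D_A=\sum_y\nu(y)\,y_A^2 .
\end{equation}
In bounding a sum against $\nu$, we may replace the minimum by whichever of $q_a$ and $q_b$ is convenient. We claim that for the words of this pair,
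\begin{equation}\label{eq:induct}
D_A\le Cm^{-1/3^{j}}\quad\text{if $A$ has order }j\le r .
\end{equation}
For $A=(H_a-E_a)/N$, use $q_a$. By \eqref{eq:var} and \eqref{eq:noise}, $\sum_yq_ay_A^2=\|Y_AW\psi_a\|^2\le C/m$. For the other word of order zero, use $q_b$.

Now let $A$ have order $j<r$, and let $B$ be $i[H_a,A]$ or $i[H_b,A]$. Since $1\le\phi(u)+u^2/\eta^2$ and $y_B$ is bounded, Eq.~\eqref{eq:virial} for the matching branch gives
\begin{equation}
D_B\le C\Big(\eta+\frac1{\sqrt m}+\frac{D_A+1/m}{\eta^2}\Big).
\end{equation}
The choice $\eta=m^{-1/3^{j+1}}$ proves \eqref{eq:induct} at order $j+1$.

\emph{Step 4: separation.} The operator $\bar Q=Q/N\geq1$ is a linear combination of the $A$'s. Define $y_Q$, $Y_Q$ and $R_Q$ by the same combination. Let $\Pi$ project on $|Y_Q|\le1/2$. Then
\begin{equation}
\Pi W=(Y_Q\Pi W-\Pi R_Q)\bar Q^{-1},
\end{equation}
so $\|\Pi W\|\le\frac12\|\Pi W\|+\|R_Q\|$. In any state, the event $|y_Q|\le1/2$ thus has probability at most $4\|R_Q\|^2\le C/m$. With \eqref{eq:induct},
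\begin{equation}
\sum_y\nu(y)\le\frac Cm+4\sum_y\nu(y)\,y_Q^2\le Cm^{-1/3^r}.
\end{equation}
Integrating \eqref{eq:ent2} in time and using Jensen's inequality gives \eqref{eq:perm}. Applying \eqref{eq:couple} with $m=\lfloor Nu/2\rfloor$ to $\cF$ and to its complement, and then \eqref{eq:sandwich}, gives \eqref{eq:permplateau}. \hfill$\square$

To obtain \eqref{eq:Rperm}, note that $\E\Delta(\cF_m)\le\delta/2$ outside the stated set of times. At such a time, at least half of the samples have $\Delta\le\delta$. Take a maximal disjoint family of these, with union $\cG$. Every such sample meets $\cG$, while a random sample does so with probability at most $mg|\cG|/N$. So $|\cG|\ge N/(2gm)$, and each member has at most $km$ sites.

\medskip
\noindent\textit{Proof of Proposition \ref{prop:generic}.}
Let $\Lie$ be the space of real combinations of words whose orders and coefficients are bounded in $N$. By the Jacobi identity, it is closed under $i[\cdot,\cdot]$. Since $H_{0,1}=H_\cE\mp\lambda V$, it contains $V-\langle V\rangle$ and $H_\cE-\langle H_\cE\rangle$. It suffices to find an element of $\Lie$ that is at least $cN$ or at most $-cN$.

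Write $H_\cE=\sum_{\ell=0}^kH^{(\ell)}$, where $H^{(\ell)}$ changes the number of $\uparrow$ spins by $\pm\ell$. The map $[V,[V,\cdot]]$ multiplies $H^{(\ell)}$ by $4\ell^2$. For $\ell\geq1$, a real polynomial in this map without constant term isolates $H^{(\ell)}$. Hence
\begin{equation}\label{eq:components}
H^{(\ell)}\in\Lie\quad\text{for }\ell\ge1 .
\end{equation}

(a) By \eqref{eq:components} with $\ell=2$, there is a phase $\chi$ such that
\begin{equation}
G=\sum_j\left(e^{i\chi}\sigma_j^+\sigma_{j+1}^++{\rm h.c.}\right)\in\Lie,
\end{equation}
where $\sigma^+=|\!\uparrow\rangle\langle\downarrow\!|$. For a fixed integer $n$, let
\begin{equation}
V_n=\big(1-\tfrac1{16}[G,[G,\cdot]]\big)^nV .
\end{equation}
Then $V_n-V\in\Lie$, and so $V_n-\langle V\rangle\in\Lie$. We show that $\|V_n\|/N$ can be made small.

Removing one bond from $G$ changes $V_n$ by $\bigO(1)$ in norm at fixed $n$. On the resulting open chain, perform a Jordan--Wigner transformation, followed by a particle-hole transformation on odd sites. In terms of the new fermions $\zeta_j$, we get $G=\zeta^\dagger\tau\zeta$ and $V=2\zeta^\dagger\Gamma\zeta-{\rm tr}\,\Gamma$. Here $\Gamma$ is diagonal with entries $(-1)^j$, and $\tau$ is a nearest-neighbor hopping matrix with amplitudes of modulus one. The eigenvalues of $\tau$ are $2\cos[\pi l/(N+1)]$, $l=1,\dots,N$.

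Commutators of fermion bilinears reduce to commutators of their matrices. If a matrix $\alpha$ anticommutes with $\tau$, as $\Gamma$ does, then $[\tau,[\tau,\alpha]]=4\tau^2\alpha$. Therefore
\begin{equation}
V_n=2\zeta^\dagger(1-\tau^2/4)^n\Gamma\zeta+\bigO(1).
\end{equation}
The norm of a bilinear is at most the trace norm of its matrix, so
\begin{equation}
\limsup_{N\to\infty}\frac{\|V_n\|}N\le2\int_0^1\sin^{2n}(\pi u)\,du .
\end{equation}
The right side tends to zero as $n\to\infty$. Fix $n$ so that $\|V_n\|\le|\langle V\rangle|/2$ for large $N$. Then $V_n-\langle V\rangle$ is the required element.

(b) The symmetry of $H'$ leaves it only components with even $\ell$. So $H^{(1)}=-\vec h_\perp\cdot\vec M$, where $\vec h_\perp\ne0$ is the part of $\vec h$ orthogonal to $\hat n$. By \eqref{eq:components}, $\vec h_\perp\cdot\vec M\in\Lie$. Its commutator with $V$ gives $(\hat n\times\vec h_\perp)\cdot\vec M\in\Lie$, and the commutator of these two gives $V\in\Lie$. Thus $\Lie$ contains every component of $\vec M$, and also the number $\langle V\rangle=V-(V-\langle V\rangle)$.

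(c) The Ising term commutes with $\prod_jY_j$ and $\prod_jZ_j$, and $h_X\ne0$. As in (b), every component of $\vec M$ lies in $\Lie$. Since $\langle H_\cE\rangle=-h_XN$, removing the field terms from $H_\cE-\langle H_\cE\rangle$ shows that $h_XN-JS_{ZZ}\in\Lie$, where $S_{ZZ}=\sum_jZ_jZ_{j+1}$. With $S_{XX}$ and $S_{YY}$ defined likewise,
\begin{align}
[M_x,[M_x,S_{ZZ}]]&=8(S_{ZZ}-S_{YY}),\nonumber\\
[M_y,[M_y,S_{ZZ}]]&=8(S_{ZZ}-S_{XX}).
\end{align}
So $\Lie$ contains
\begin{equation}
h_XN-\frac J3\sum_j\vec\sigma_j\cdot\vec\sigma_{j+1}\ \ge\ \Big(h_X-\frac J3\Big)N,
\end{equation}
where we used $\vec\sigma_j\cdot\vec\sigma_{j+1}\le1$.

Finally, add to each $H_a$ a local operator, with given bounds $k$ and $g$, whose terms have norm at most $\varepsilon\le1$. Also shift each $E_a$ by at most $\varepsilon N$. By locality, each word of order at most $r$ changes by at most $C\varepsilon N$ in norm. For small enough $\varepsilon$, the same combination of the new words is at least $N/2$, and twice that combination satisfies \eqref{eq:sep}. \hfill$\square$

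\end{document}
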